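\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Tight Bounds for Robust Monotone Submodular\\ Function Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of choosing $k$ elements so as to maximize a monotone submodular function after an adversary removes $\tau$ of them. Orlin, Schulz and Udwani obtained ratio $1-1/e-\epsilon$ for constant $\tau$ and $0.387$ for $\tau=o(\sqrt k)$. They asked whether $1-1/e$ is attainable for large $\tau$, and what happens for $\tau=\Theta(k)$. Later work widened both ranges without improving the constant $0.387$. We determine the best ratio attainable with polynomially many value queries for $\tau=o(k)$. For $\tau=O(\log k)$ it is $1-1/e$, and randomness is not needed. For $\tau=\omega(\log k)$ it is $2-\sqrt2\approx0.586$ for randomized algorithms and $1/2$ for deterministic ones. The deterministic ratio $1/2$ is attained, with no error term, for all $\tau\le0.2348k$. For every $\tau<k$ we give ratio $(k-\tau)/(2k-\tau)$, and for $\tau=\rho k$ we show that $1-\rho$ cannot be beaten. Finally, for constant $\tau$ we obtain $1-1/e-\epsilon$ under a matroid constraint.
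\end{abstract}

\section{Introduction}
Let $N$ be a ground set of $n$ elements. A function $f:2^N\to\mathbb R$ is submodular if the marginal value $f(A+a)-f(A)$ of an element $a\notin A$ can only decrease as $A$ grows, and monotone if marginal values are non-negative. We assume that $f$ has both properties, that $f(\emptyset)=0$, and that $f$ is given by a value oracle. The classical maximization problem and its robust version, due to Krause et al.\ \cite{krause}, are
\[
P1:\ \max_{|A|\le k}f(A),\qquad\qquad P2:\ \max_{|A|\le k}\ \min_{Z\subseteq A,\,|Z|\le\tau}f(A-Z).
\]
Problem $P2$ models the placement of sensors of which $\tau$ may fail, or the selection of features of which $\tau$ may be missing at test time. The adversary chooses $Z$ after seeing $A$, also when $A$ is random.

\paragraph{Previous work on $P1$ and $P2$.}
For $P1$ the greedy algorithm has ratio $1-1/e$ \cite{nwf}, and polynomially many queries cannot give more \cite{nw}. Orlin, Schulz and Udwani \cite{osu} carried this upper bound over to $P2$ and gave the first constant factor algorithms: a randomized $1-1/e-\epsilon$ approximation for constant $\tau$, and a deterministic $\frac{e-1}{2e-1}\approx0.387$ approximation for $\tau=o(\sqrt k)$. Both ratios are asymptotic in $k$. Udwani \cite{udwani} extended the first result to $\tau=o(\log k/\log\log k)$, and Bogunovic et al.\ \cite{bmsc} extended the second to $\tau=o(k/\log^3k)$. For $\tau$ linear in $k$ there are guarantees in terms of the curvature \cite{tzoumas} or the superadditivity ratio \cite{bzc} of $f$, but these are not bounded away from zero over all monotone submodular functions. To our knowledge, two questions from \cite{osu} have remained open. Can $0.387$ be raised to $1-1/e$? Is there a constant factor algorithm, or a stronger hardness result, for $\tau=\Theta(k)$?

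We also draw on work about a different problem, consistent submodular maximization. There D\"utting et al.\ \cite{dutting} ask for a random set that is good in expectation after an unknown but fixed set is \emph{added} to it, and they observe that a deterministic choice cannot beat $1/2$. Fu, Zhang and Tao \cite{fzt} showed that the threshold for polynomially many queries is $2-\sqrt2$, a constant that had appeared earlier for coresets \cite{mz} and streaming \cite{hkmy}. Our constants $1/2$ and $2-\sqrt2$ have the same origin. We prove reductions in both directions between such additions and the adaptive removals of $P2$.

\paragraph{Our contributions:}
We answer the first question negatively and give both an algorithm and a hardness result for the second. For small $\delta>0$, our algorithms have the following ratios.
\begin{itemize}
\item $(k-\tau)/(2k-\tau)$ for every $\tau<k$, in deterministic polynomial time (Theorem \ref{thm:all}).
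\item $1/2$ for $\tau\le0.2348k$, in deterministic polynomial time (Theorem \ref{thm:half}).
\item $1-1/e-\delta$ for $\tau\le\delta^4k$, in deterministic time $(e/\delta^3)^\tau\,\mathrm{poly}(n)$ (Theorem \ref{thm:log}).
\item $2-\sqrt2-2\delta$ for $\tau\le\delta^4k$, in randomized polynomial time (Theorem \ref{thm:rand}).
\end{itemize}
In the other direction, beating $1/2$ deterministically, or $2-\sqrt2$ with randomness, takes a number of queries exponential in $\min\{\tau,k-\tau\}$ (Theorem \ref{thm:lb}). For $\tau=\rho k$, beating $1-\rho$ takes a number exponential in $k$ (Theorem \ref{thm:lb2}). The table shows the resulting best ratios for polynomially many queries, as $k\to\infty$ and up to an arbitrarily small constant. A single number means that the upper and lower bounds match.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline
Range of $\tau$ & Deterministic & Randomized\\
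\hline
$O(\log k)$ & $1-1/e$ & $1-1/e$\\
$\omega(\log k)$ and $o(k)$ & $1/2$ & $2-\sqrt2$\\
$\rho k$, $\ 0<\rho\le0.2348$ & $1/2$ & $[\frac12,\ 2-\sqrt2]$\\
$\rho k$, $\ 0.2348<\rho<1$ & $[\frac{1-\rho}{2-\rho},\ \min\{\frac12,1-\rho\}]$ & $[\frac{1-\rho}{2-\rho},\ \min\{2-\sqrt2,1-\rho\}]$\\
\hline
\end{tabular}
\end{center}

For constant $\tau$ and an independence system whose non-robust problem has an $\alpha$ approximation, \cite{osu} obtains $\alpha/(\tau+1)$. We obtain $\alpha/(1+\alpha)-\epsilon$, and the optimal $1-1/e-\epsilon$ for matroids.

Section 2 sets up notation and states the lower bounds, which are proved in the appendix. Section 3 gives the four algorithms, all of which begin with the same greedy rule. Section 4 treats general constraints and Section 5 lists what remains open.

\section{Preliminaries}
\subsection{Definitions}
Throughout, $1\le\tau<k\le n$ and $t=k-\tau$. The letter $\delta$ denotes a number in $(0,1/100]$ such that $1/\delta$ is an integer. Operations on real numbers have unit cost. We write $f(X|A)=f(A\cup X)-f(A)$, $z^+=\max\{z,0\}$, and
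\[
g(A)=\min\{f(A-Z):Z\subseteq A,\ |Z|\le\tau\}.
\]
A \emph{minimizer} of $A$ is a set $Z$ of size $\min\{\tau,|A|\}$ that attains this minimum. Since $g$ is monotone, we may fix an optimal set $O$ with $|O|=k$. With $\OPT=g(O)$,
\begin{equation}\label{eq:opt}
f(W)\ge\OPT\quad\text{whenever }|W\cap O|\ge t.
\end{equation}

We use some standard polymatroid notions \cite{fujishige}. Weights $x:A\to\mathbb R_{\ge0}$ are \emph{feasible} if $x(X):=\sum_{a\in X}x(a)\le f(X)$ for all $X\subseteq A$. Given feasible weights on $A$, the \emph{capacity} of $a\notin A$ is
\[
c(a)=\min_{X\subseteq A}\big[f(X+a)-x(X)\big]\ \ge0.
\]
It is the largest weight that can be given to $a$ while keeping feasibility on $A+a$. We fix a set $X_a\subseteq A$ attaining the minimum and write $X_E=\bigcup_{a\in E}X_a$. The \emph{level} of $A$ is
\[
\ell(A)=\min_{\emptyset\ne X\subseteq A}\frac{f(X)}{|X|},\qquad \ell(\emptyset)=\infty.
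\]
It is the largest uniform weight that is feasible on $A$. One submodular minimization gives $c(a)$ and $X_a$, and the discrete Newton method gives $\ell(A)$ with $O(|A|)$ of them. So all of these can be computed in polynomial time \cite{iff,schrijver}.

Feasible weights bound $f$ from below. The next lemma shows that together with capacities they also bound it from above.

\begin{lem}\label{lem:cover}
Let $x$ be feasible on $A$. For all $W\subseteq N$ and $E\subseteq N-A$,
\[
f(W\cup X_E\cup E)\le f(W)+x(X_E-W)+\sum_{a\in E}c(a).
\]
\end{lem}
\begin{proof}
For any set $W'$ and any $a\in E$, submodularity, monotonicity and feasibility give
\[
f(X_a+a\,|\,W')\le f(X_a+a)-f(X_a\cap W')\le c(a)+x(X_a)-x(X_a\cap W')=c(a)+x(X_a-W').
\]
Add the sets $X_a+a$ to $W$ one after another and sum these inequalities. Each element of $X_E-W$ is charged once.
\end{proof}

We will also need a known tail bound.

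\begin{lem}[Chekuri, Vondr\'ak, Zenklusen \cite{cvz}]\label{lem:tail}
Let $h$ be a non-negative monotone submodular function with marginal values in $[0,1]$. Let $S$ be a random set whose elements are chosen independently, and let $\mu=\E\,h(S)$. Then $\Pr[h(S)\le(1-\delta)\mu]\le e^{-\mu\delta^2/2}$.
\end{lem}

\subsection{Negative Results}
The following bounds count only value queries and use no complexity assumption.

\begin{thm}\label{thm:lb}
Let $n\ge25k/\delta$, and suppose that $s=\lfloor\delta\min\{\tau,t\}/12\rfloor\ge1$. Let $A$ denote the output of an algorithm for $P2$.
\begin{enumerate}
\item[(a)] For every deterministic algorithm that makes fewer than $2^{\delta s}$ queries, there is an instance with $g(A)\le(\frac12+2\delta)\OPT$.
\item[(b)] For every randomized algorithm that makes at most $Q$ queries, there is an instance on which $g(A)\le(2-\sqrt2+3\delta)\OPT$ with probability at least $1-(2Q+1)2^{-\delta s}$.
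\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lb2}
Let $n\ge25k/\delta$. For every randomized algorithm that makes at most $Q$ queries, there is an instance on which $g(A)\le(1+\delta)^2\frac{k-\tau}{k}\OPT$ with probability at least $1-(Q+2)e^{-\delta^2t^2/(3k)}$.
\end{thm}

For fixed $\delta$ and $n=25k/\delta$, Theorem \ref{thm:lb} is superpolynomial as soon as $\min\{\tau,t\}=\omega(\log k)$. Its instances contain $\tau+s$ heavy elements, any $s$ of which appear to reach the maximum of $f$. One hidden set $R$ of $s$ heavy elements is worth less, and the adversary can always remove the other $\tau$. The optimum adds light elements that complement $R$. An algorithm cannot find $R$, so it has to choose its light elements without knowing what they will be added to.

\section{Main Results}
Evaluating $g$ is a size-constrained submodular minimization problem, which is hard even to approximate \cite{sf}. So for large $\tau$ we cannot produce several candidates and keep the best. Each algorithm below builds one set, and none needs an estimate of $\OPT$.

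\subsection{$(k-\tau)/(2k-\tau)$ algorithm for every $\tau$}
The usual greedy algorithm fails for $P2$ because it may concentrate the value on a few elements. In a set of high level, every subset has value proportional to its size. This suggests being greedy with respect to the level.

\begin{algorithm}[H]
\caption{Level greedy}\label{alg:level}
\textbf{input:} $m$
\begin{algorithmic}[1]
\State $A_0=\emptyset$
\While{$|A_0|<m$} $A_0=A_0+\argmax_{a\in N-A_0}\ell(A_0+a)$ \EndWhile
\State Output: $A_0$ and $\lambda=\ell(A_0)$
\end{algorithmic}
\end{algorithm}

Call a set $A_0$ \emph{$\lambda$-saturated} if the weights $x\equiv\lambda$ are feasible on $A_0$ and, for these weights, $c(a)\le\lambda$ for every $a\in N-A_0$.

\begin{lem}\label{lem:sat}
The output of Algorithm \ref{alg:level} is $\lambda$-saturated.
\end{lem}
\begin{proof}
Feasibility holds by the definition of the level. Levels do not increase during the run. Let $A'$ be the last set in the run with $\ell(A')>\lambda$, possibly $A'=\emptyset$. The next set has level $\lambda$, so the greedy rule gives $\ell(A'+a)\le\lambda$ for every $a\notin A_0$. A subset of $A'+a$ attaining this level must contain $a$, because $\ell(A')>\lambda$. Hence $f(X+a)\le\lambda(|X|+1)$ for some $X\subseteq A'\subseteq A_0$, which gives $c(a)\le\lambda$.
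\end{proof}

\begin{thm}\label{thm:all}
For every $\tau<k$, Algorithm \ref{alg:level} with $m=k$ is $\frac{k-\tau}{2k-\tau}$ approximate.
\end{thm}
\begin{proof}
Let $A$ be the output and $Z$ a minimizer. Feasibility gives $g(A)\ge\lambda t$. Choose $T\subseteq O-Z$ with $|T|=t$, and apply Lemma \ref{lem:cover} with $W=A-Z$ and $E=T-A$. Since $T\subseteq W\cup E$ and $X_E-W\subseteq Z$, inequality \eqref{eq:opt} and Lemma \ref{lem:sat} give
\[
\OPT\le g(A)+\lambda\tau+\lambda t\le\Big(1+\frac kt\Big)g(A).\qedhere
\]
\end{proof}

This ratio already exceeds $\frac{e-1}{2e-1}$ for all $\tau<k/e$.

\subsection{$1/2$ algorithm for $\tau\le0.2348k$}
To remove the dependence on $\tau/k$, we use uniform weights for only $2\tau$ elements. Each later element receives as much weight as it can carry.

\begin{algorithm}[H]
\caption{$1/2$ algorithm}\label{alg:half}
\begin{algorithmic}[1]
\State Run Algorithm \ref{alg:level} with $m=2\tau$; set $A=A_0$ and $x\equiv\lambda$ on $A$
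\While{$|A|<k$}
\State Choose $a\in N-A$ of largest capacity; set $x(a)=c(a)$ and $A=A+a$
\EndWhile
\State Output: $A$
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:half}
Algorithm \ref{alg:half} is $1/2$ approximate whenever $\tau\le\frac{1-\ln2}{2-\ln2}\,k$, and in particular for $\tau\le0.2348k$.
\end{thm}
\begin{proof}
The hypothesis says that $\tau/t\le1-\ln2$, so $2\tau\le t$. Let $A^i$ consist of the first $i$ elements of $A$, and let $x_i$ be the weight of the $i$-th element. The weights stay feasible, and capacities can only fall as $A$ grows. By Lemma \ref{lem:sat},
\[
\lambda=x_1=\dots=x_{2\tau}\ge x_{2\tau+1}\ge\dots\ge x_k=:\mu,
\]
and at termination every element outside $A$ has capacity at most $\mu$. For a minimizer $Z$ of $A$,
\begin{equation}\label{eq:cert}
g(A)\ge x(A-Z)\ge x(A)-\lambda\tau\ge\lambda\tau+\mu(t-\tau).
\end{equation}

\textbf{Case 1:} $|O\cap A|<\tau$. By \eqref{eq:cert} we may assume $2\lambda\tau<\OPT$. Choose $T\subseteq O-A$ with $|T|=t$. For $2\tau\le i<k$, Lemma \ref{lem:cover} for the set $A^i$, with $W=\emptyset$ and $E=T$, gives $\OPT\le x(A^i)+tx_{i+1}$. Hence $\OPT-x(A^{i+1})\le(1-1/t)(\OPT-x(A^i))$. There are $t-\tau$ such steps, and $(1-1/t)^{t-\tau}\le e^{\tau/t-1}\le1/2$. Therefore
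\[
\OPT-x(A)\le\tfrac12(\OPT-2\lambda\tau).
\]
This says that $x(A)-\lambda\tau\ge\OPT/2$, and \eqref{eq:cert} finishes the case.

\textbf{Case 2:} $|O\cap A|\ge\tau$. Take capacities and sets $X_a$ with respect to the final set $A$. For $E\subseteq O-A$ put
\[
W(E)=(A-Z)\cup X_E\cup E=(A-Z)\cup(X_E\cap Z)\cup E.
\]
Since $W(O-A)\supseteq O-Z$, there is an inclusion-minimal $E$ with $|O\cap W(E)|\ge t$. Let $j=|X_E\cap Z|\le\tau$. We claim that $|E|+j\le t$.

If $|E|\le\tau$, the claim follows from $2\tau\le t$. Otherwise, since $j$ of the sets $X_a$ suffice to cover $X_E\cap Z$, some $a\in E$ has $X_{E-a}\cap Z=X_E\cap Z$. Then $W(E-a)=W(E)-a$, so minimality forces $|O\cap W(E)|=t$. The set $W(E)$ misses exactly $\tau-j$ elements of $A$, so it contains at least $j$ elements of $O\cap A$. It also contains $E\subseteq O-A$. Hence $t\ge|E|+j$, as claimed.

Now \eqref{eq:opt}, Lemma \ref{lem:cover} with $W=A-Z$, and \eqref{eq:cert} give
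\[
\OPT\le f(W(E))\le g(A)+\lambda j+\mu(t-j)\le g(A)+\lambda\tau+\mu(t-\tau)\le2g(A).\qedhere
\]
\end{proof}

\subsection{Algorithms for $\tau=o(k)$}
As in \cite{osu}, we choose a small initial set and treat each possible removal from it as a separate objective. A saturated initial set has two advantages over the one used there. Its size is linear in $\tau$, and all the objectives have very small marginal values.

Let $A_0$ be $\lambda$-saturated with $|A_0|=m>\tau$, and define
\[
B=X_{N-A_0}\subseteq A_0,\qquad \cR=\{A_0-Y:\ Y\subseteq A_0-B,\ |Y|\le\tau\}.
\]
Every $R\in\cR$ contains $B$ and satisfies $f(R)\ge\lambda(m-\tau)$.

\begin{lem}\label{lem:red}
We have $f(a|B)\le\lambda$ for all $a\in N-A_0$. Moreover, for every $S\subseteq N-A_0$,
\[
\min_{R\in\cR}f(R\cup S)-2\lambda\tau\ \le\ g(A_0\cup S)\ \le\ \min_{R\in\cR}f(R\cup S).
\]
\end{lem}
\begin{proof}
First, $f(a|B)\le f(a|X_a)\le f(X_a+a)-x(X_a)=c(a)\le\lambda$. The upper bound on $g$ holds by definition.

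For the lower bound, let $Z$ be a minimizer of $A_0\cup S$. Put $W=(A_0\cup S)-Z$ and $R=A_0-(Z-B)\in\cR$. Each element of $Z\cap B$ lies in some $X_a$, so there is $E\subseteq N-A_0$ with $|E|\le|Z\cap B|$ and $X_E-W=Z\cap B$. By Lemma \ref{lem:cover},
\[
f(R\cup(S-Z))=f(W\cup X_E)\le f(W)+2\lambda|Z\cap B|.
\]
As $R\supseteq B$, restoring the elements of $Z\cap S$ adds at most $\lambda$ each. Thus $f(R\cup S)\le f(W)+2\lambda\tau$.
\end{proof}

For the rest of this section assume $\tau\le\delta^4k$, and let $A_0$ be the output of Algorithm \ref{alg:level} with
\[
m=\tau/\delta^3\le\delta k.
\]
Put $O'=O-A_0$. Lemma \ref{lem:red} and $g(A_0\cup O')\ge g(O)$ give
\begin{equation}\label{eq:target}
f(R\cup O')\ge\OPT\quad\text{for all }R\in\cR.
\end{equation}
If $\lambda=0$, then $f(R)=f(R\cup O')$ for all $R$, and $A_0$ is optimal by Lemma \ref{lem:red}. So assume $\lambda>0$. From $\OPT\ge g(A_0)\ge\lambda(m-\tau)$ and $|\cR|\le(em/\tau)^\tau$ we get
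\begin{equation}\label{eq:small}
\lambda m\le2\,\OPT,\qquad\lambda\tau\le2\delta^3\OPT,\qquad\ln|\cR|\le\tau\Big(1+3\ln\frac1\delta\Big)\le\frac{\tau}{6\delta}=\frac{\delta^2m}{6}.
\end{equation}

\subsubsection{Deterministic $(1-1/e)-\delta$ algorithm for $\tau=O(\log n)$}
When $\cR$ can be listed, we run the greedy algorithm on a soft minimum of the objectives. This is the usual potential behind multiplicative weights; see \cite{udwani,sm} for related algorithms for several submodular objectives. With $\gamma=\delta/\lambda$, define
\[
\Psi(S)=-\frac1\gamma\ln\Big(\frac1{|\cR|}\sum_{R\in\cR}e^{-\gamma f(R\cup S)}\Big).
\]

\begin{algorithm}[H]
\caption{$(1-1/e)-\delta$ algorithm}\label{alg:log}
\begin{algorithmic}[1]
\State Run Algorithm \ref{alg:level} with $m=\tau/\delta^3$; compute $B$ and $\cR$; set $S=\emptyset$
\While{$|S|<k-m$} $S=S+\argmax_{a\in N-A_0-S}\Psi(S+a)$ \EndWhile
\State Output: $A_0\cup S$
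\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:log}
For $\tau\le\delta^4k$, Algorithm \ref{alg:log} is $1-1/e-\delta$ approximate and runs in time $(e/\delta^3)^\tau\,\mathrm{poly}(n)$.
\end{thm}
\begin{proof}
The running time follows from $|\cR|\le(e/\delta^3)^\tau$. The function $\Psi$ is non-negative and monotone. Consider an iteration with $\Psi(S)<\OPT$, and let $p$ be the distribution on $\cR$ with $p_R$ proportional to $e^{-\gamma f(R\cup S)}$. Since relative entropy is non-negative,
\[
\Psi(S)-\sum_Rp_Rf(R\cup S)=\frac1\gamma\sum_Rp_R\ln(|\cR|p_R)\ge0.
\]
So by \eqref{eq:target} and submodularity, some $a\in O'-S$ has $\sum_Rp_Rf(a|R\cup S)\ge(\OPT-\Psi(S))/k$. Lemma \ref{lem:red} gives $\gamma f(a|R\cup S)\le\delta$, and $e^{-z}\le1-(1-\delta/2)z$ for $z\in[0,\delta]$. Hence
\[
\Psi(S+a)-\Psi(S)=-\frac1\gamma\ln\sum_Rp_Re^{-\gamma f(a|R\cup S)}\ge\frac{1-\delta/2}{k}\big(\OPT-\Psi(S)\big).
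\]
After $k-m\ge(1-\delta)k$ iterations, $\Psi(S)\ge(1-e^{-1+3\delta/2})\OPT\ge(1-1/e-0.6\delta)\OPT$. For each $R\in\cR$, the definition of $\Psi$ and \eqref{eq:small} give
\[
f(R\cup S)\ge\Psi(S)-\frac{\ln|\cR|}{\gamma}\ge\Psi(S)-\frac\delta3\OPT.
\]
Lemma \ref{lem:red} loses a further $2\lambda\tau\le4\delta^3\OPT$, and $0.6\delta+\delta/3+4\delta^3\le\delta$.
\end{proof}

By Theorem \ref{thm:lb}, the exponential dependence on $\tau$ cannot be avoided.

\subsubsection{Randomized $(2-\sqrt2)-2\delta$ algorithm for $\tau=o(k)$}
For larger $\tau$ we cannot list $\cR$. Instead we use $B$ alone to find a product distribution that is good in expectation for every $R\supseteq B$. Since marginal values are small, one sample is then good for all $R\in\cR$ at once.

For $y\in\mathbb R_{\ge0}^{N-A_0}$, let $\Pi(y)$ contain each $a$ independently with probability $1-e^{-y_a}$. For $B\subseteq R\subseteq A_0$ let $F_R(y)=\E f(R\cup\Pi(y))$. Differentiating and using Lemma \ref{lem:red},
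\begin{align*}
\partial_aF_R(y)&=\E f(a\,|\,R\cup\Pi(y))\in[0,\lambda],\\
\partial_{a'}\partial_aF_R(y)&=\E\big[f(a\,|\,R\cup\Pi(y)+a')-f(a\,|\,R\cup\Pi(y))\big]\in[-\lambda,0],
\end{align*}
where $a=a'$ is allowed. In particular $\theta\mapsto F_R(\theta y)$ is concave, $F_R\ge F_B$, and $\nabla F_R\le\nabla F_B$. On $\Delta=\{y\ge0:\sum_ay_a\le k\}$ define
\[
\Phi(y)=\int_0^{\sqrt2}\frac{F_B(\theta y)-f(B)}{\theta}\,d\theta,\qquad\text{so that}\qquad\nabla\Phi(y)=\int_0^{\sqrt2}\nabla F_B(\theta y)\,d\theta.
\]
Call $y\in\Delta$ \emph{stationary} if $\langle\nabla\Phi(y),y'-y\rangle\le\lambda$ for all $y'\in\Delta$.

Potentials of this kind go back to Filmus and Ward \cite{fw}, and to Zhang et al.\ \cite{zhang} in continuous form. The next lemma is a fractional form of the $2-\sqrt2$ guarantee of Fu, Zhang and Tao \cite{fzt} for a fixed added set, and is close to their price inequalities. We do not claim it as new, but prove the version we need.

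\begin{lem}\label{lem:stat}
If $y$ is stationary, then $F_R(y)\ge(2-\sqrt2)\OPT-\lambda$ for every $R\in\cR$. A stationary point can be found with probability $1-\eta$ in time polynomial in $n$ and $\log(1/\eta)$.
\end{lem}
\begin{proof}
By \eqref{eq:target} and submodularity, $\OPT\le F_R(\theta y)+\sum_{a\in O'}\partial_aF_B(\theta y)$ for all $\theta\ge0$. The indicator vector of $O'$ lies in $\Delta$, so
\[
\sum_{a\in O'}\partial_a\Phi(y)\le\langle\nabla\Phi(y),y\rangle+\lambda=F_B(\sqrt2y)-f(B)+\lambda\le F_R(\sqrt2y)+\lambda.
\]
Integrating the first inequality over $\theta\in[0,\sqrt2]$ therefore gives
\[
\sqrt2\,\OPT\le\int_0^{\sqrt2}F_R(\theta y)\,d\theta+F_R(\sqrt2y)+\lambda\le(1+\sqrt2)F_R(y)+\lambda.
\]
The last step is Jensen's inequality: Lebesgue measure on $[0,\sqrt2]$ plus a unit mass at $\sqrt2$ has total mass $1+\sqrt2$ and barycenter $1$. Since $\sqrt2/(1+\sqrt2)=2-\sqrt2$, the first claim follows.

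For the second claim, run the Frank--Wolfe method from $y=0$. In each round, compute a vector $G$ within $\lambda/(8k)$ of $\nabla\Phi(y)$ in every coordinate, and let $y'\in\Delta$ maximize $\langle G,y'-y\rangle$. The $\ell_1$-diameter of $\Delta$ is at most $2k$, so replacing $\nabla\Phi(y)$ by $G$ changes any such inner product by at most $\lambda/4$. If $\langle G,y'-y\rangle\le\lambda/2$, then $y$ is stationary and we stop. Otherwise we move to $y+\sigma(y'-y)$ with $\sigma=1/(16k^2)$. The second partial derivatives of $\Phi$ lie in $[-\lambda,0]$, because $\int_0^{\sqrt2}\theta\,d\theta=1$. So $\Phi$ increases by at least
\[
\sigma\lambda/4-2\sigma^2k^2\lambda=\lambda/(128k^2).
\]
As $0\le\Phi\le\sqrt2\lambda k$ on $\Delta$, there are fewer than $182k^3$ moves, and we cut the method off at that number.

Finally, $\partial_a\Phi(y)$ is the mean of $\sqrt2f(a\,|\,B\cup\Pi(\theta y))\in[0,\sqrt2\lambda]$ with $\theta$ uniform in $[0,\sqrt2]$. By Hoeffding's inequality, $O(k^2\log(n/\eta))$ samples per coordinate and round make all estimates accurate with probability $1-\eta$.
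\end{proof}

\begin{algorithm}[H]
\caption{$(2-\sqrt2)-2\delta$ algorithm}\label{alg:rand}
\begin{algorithmic}[1]
\State Run Algorithm \ref{alg:level} with $m=\tau/\delta^3$; compute $B$
\State Find a stationary $y$ by Lemma \ref{lem:stat}, with $\eta=e^{-\tau/(4\delta)}$
\State Sample $S=\Pi((1-2\delta)y)$
\State Output: $A_0\cup S$ if $|S|\le k-m$, and $A_0$ otherwise
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:rand}
For $\tau\le\delta^4k$, Algorithm \ref{alg:rand} runs in time polynomial in $n$. With probability at least $1-3e^{-\tau/(4\delta)}$, its output $A$ satisfies $g(A)\ge(2-\sqrt2-2\delta)\OPT$.
\end{thm}
\begin{proof}
The time is polynomial since $\log(1/\eta)\le k$. Condition on a stationary $y$. We have $\E|S|\le(1-2\delta)k$ and $k-m\ge(1-\delta)k$. By the Chernoff bound, $|S|>k-m$ has probability at most $e^{-\delta^2k/3}\le\eta$.

Fix $R\in\cR$. On subsets of $N-A_0$, the function $f(R\cup\cdot)/\lambda$ has marginal values in $[0,1]$ and is at least $m-\tau$. By Lemma \ref{lem:tail} and \eqref{eq:small}, the probability that $f(R\cup S)\le(1-\delta)\E f(R\cup S)$ for some $R\in\cR$ is at most
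\[
\exp\big(\delta^2m/6-\delta^2(m-\tau)/2\big)\le e^{-\delta^2m/4}=\eta.
\]
Suppose neither event occurs. Concavity gives $\E f(R\cup S)\ge(1-2\delta)F_R(y)$. So Lemmas \ref{lem:red} and \ref{lem:stat} and \eqref{eq:small} yield
\[
g(A)\ge(1-3\delta)(2-\sqrt2)\OPT-3\lambda\tau\ge(2-\sqrt2-2\delta)\OPT.\qedhere
\]
\end{proof}

\section{Extension to general constraints}
Now let $\cI$ be an independence system given by a membership oracle, and let $O$ attain $\OPT=\max_{A\in\cI}g(A)$. An initial set chosen greedily from $N$ might block $O$. For constant $\tau$ we can instead guess a saturated subset of $O$. By a \emph{minor} of $\cI$ we mean a system $\{S\subseteq N':A_0\cup S\in\cI\}$ with $A_0\in\cI$ and $N'\subseteq N-A_0$. For matroids we use the following result.

\begin{lem}[Chekuri, Vondr\'ak, Zenklusen \cite{cvz}]\label{lem:multi}
Fix $\delta$. Suppose we are given a matroid, a constant number of monotone submodular functions $f_i$, and targets $V_i$ such that some independent set has $f_i\ge V_i$ for all $i$. A randomized polynomial time algorithm finds, with high probability, an independent set $S$ with $f_i(S)\ge(1-1/e-\delta)V_i$ for all $i$.
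\end{lem}

\begin{thm}\label{thm:gen}
Fix $\tau$ and $\delta$.
\begin{enumerate}
\item[(a)] A polynomial time $\alpha$ approximation for monotone submodular maximization over the minors of $\cI$ yields a polynomial time $\frac{\alpha}{1+\alpha}-2\delta$ approximation for $\max_{A\in\cI}g(A)$.
\item[(b)] If $\cI$ is a matroid, there is a randomized polynomial time $1-1/e-4\delta$ approximation.
\end{enumerate}
\end{thm}
\begin{proof}
For constant $\tau$ we can evaluate $g$, so it suffices to list polynomially many candidates, one of which is good. Let $m=\tau+\tau/\delta$. We list all independent sets of size at most $m$, and may then assume $|O|>m$.

For each $A_0\in\cI$ of size $m$, put weight $\lambda=\ell(A_0)$ on its elements and discard every other element of capacity greater than $\lambda$. In the remaining ground set $A_0$ is $\lambda$-saturated, so Lemma \ref{lem:red} applies, and $|\cR|$ is bounded by a constant. We choose a set $S$ in the resulting minor as described below, and list $A_0\cup S$.

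One choice of $A_0$ is the output of Algorithm \ref{alg:level} on the ground set $O$. By Lemma \ref{lem:sat} this choice discards no element of $O$, so $O'=O-A_0$ belongs to the minor and \eqref{eq:target} holds. Also $\lambda(m-\tau)\le g(A_0)\le\OPT$, so $\lambda\tau\le\delta\,\OPT$. We analyze this choice.

(a) Let $S$ be an $\alpha$ approximate maximizer of $f(\cdot|B)$. For each $R\in\cR$,
\[
\OPT\le f(R)+f(O'|B)\le f(R)+f(S|B)/\alpha\le(1+1/\alpha)f(R\cup S).
\]
Lemma \ref{lem:red} gives the claim.

(b) Let $V_0=\min_Rf(R)$ and $V^*=\min_Rf(R\cup O')\ge\OPT$. Then $V_0\le V^*\le V_0+n\lambda$. For each $V\in\{V_0+j\lambda:0\le j\le n\}$, apply Lemma \ref{lem:multi} to the functions $f(\cdot|R)$ with targets $(V-f(R))^+$. One of these values lies in $[V^*-\lambda,V^*]$, and for it $O'$ meets the targets. The resulting $S$ has $f(R\cup S)\ge(1-1/e-\delta)V$ for all $R$. By Lemma \ref{lem:red},
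\[
g(A_0\cup S)\ge(1-1/e-\delta)\OPT-3\lambda\tau\ge(1-1/e-4\delta)\OPT.\qedhere
\]
\end{proof}

\section{Conclusion, Open Problems and Further Work}
In the value oracle model, the approximability of $P2$ changes at $\tau=\Theta(\log k)$. Up to that point robustness costs nothing in the ratio. Beyond it, and for $\tau=o(k)$, the best ratio is $2-\sqrt2$ with randomness and $1/2$ without.

For $\tau=\rho k$ our bounds differ by a factor of at most $2-\rho$, but they match only for deterministic algorithms with $\rho\le\frac{1-\ln2}{2-\ln2}$. The exact ratio in the other cases is open. Our lower bounds do not cover explicitly given functions, such as coverage functions. Finally, our algorithms use submodular minimization and are slower than the greedy algorithms of \cite{osu,bmsc}. It would be useful to reach the same ratios with $O(nk)$ queries.

\appendix
\section{Appendix}
Both lower bounds hide a random set of unusually low value, in the manner of Svitkina and Fleischer \cite{sf}.

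\subsection{The construction for Theorem \ref{thm:lb}}
Partition $N$ into a set $H$ of $\tau+s$ heavy elements and a set $L$ of light elements. Let $q=t-s$. Then $|H|\ge12s/\delta$, $|L|\ge24k/\delta$ and $s/q\le\delta$.

Call a pair $D_0,D_1:2^L\to[0,1]$ \emph{admissible} if both functions are non-increasing and supermodular, $D_0(\emptyset)=1$, and $D_0-D_1$ is non-negative and non-increasing. In the language of \cite{fzt}, $1-D_1$ is a legal future of $1-D_0$. Fix $R\subseteq H$ with $|R|=s$. For $X\subseteq N$ put
\[
r=\frac{|X\cap R|}s,\qquad u=\frac{|X\cap(H-R)|}s,\qquad h_0=(1-u-r)^+,\qquad h_1=(1-u-\min\{r,\delta\})^+.
\]
Evaluating $D_0$ and $D_1$ at $X\cap L$, define
\begin{equation}\label{eq:f}
1-f(X)=h_0(D_0-D_1)+h_1D_1=h_0D_0+(h_1-h_0)D_1.
\end{equation}
Note that $h_0=(1-|X\cap H|/s)^+$ does not depend on $R$.

\begin{lem}\label{lem:gadget}
For an admissible pair, $f$ is monotone and submodular with $f(\emptyset)=0$. Furthermore:
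\begin{enumerate}
\item[(i)] If $|X\cap H|\ge2s$ or $|X\cap R|\le\delta s$, then $f(X)=1-h_0D_0$.
\item[(ii)] If $S\subseteq L$ and $|S|=q$, then $\OPT\ge1-\max\{D_1(S'):S'\subseteq S,\ |S'|\ge q-s\}$.
\item[(iii)] For every $A$ with $|A|\le k$ there is $T\subseteq L$ with $|T|=t$, depending only on $A$ and $R$, such that $g(A)\le1-D_1(T)+\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $f(\emptyset)=1-D_0(\emptyset)=0$. In the first form of \eqref{eq:f} all four factors are non-negative and non-increasing, so $f$ is monotone.

For submodularity we check that the second difference of $1-f$ in any two distinct elements is non-negative. If both are heavy, use the first form. Each $h_i$ is supermodular, since $1-h_i$ is a monotone submodular function truncated at $1$, and its coefficient is non-negative. If both are light, use the second form and $h_1\ge h_0\ge0$. If one is heavy and one is light, each term of the first form contributes a product of two non-positive first differences.

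(i) If $|X\cap H|\ge2s$, then $u\ge1$ and $h_0=h_1=0$. If $r\le\delta$, then again $h_0=h_1$.

(ii) The set $H\cup S$ has size $k$. Remove any set $Z$ of at most $\tau$ elements. At least $s$ heavy elements remain, so $h_0=0$ and the value is at least $1-D_1(S-Z)$. This suffices if $|Z\cap S|\le s$. Otherwise at least $2s$ heavy elements remain, and the value is $1$.

(iii) Since $|H-R|=\tau$, we can remove $\min\{\tau,|A|\}$ elements of $A$ including all of $A\cap(H-R)$. At most $t$ elements remain, so they lie in $R\cup T$ for some $T\subseteq L$ of size $t$. Make these choices by a fixed rule. Then $g(A)\le f(R\cup T)=1-(1-\delta)D_1(T)$.
\end{proof}

If $Y$ is a fixed subset of a set $U$, and $P\subseteq U$ is uniformly random of a given size, then for each integer $j\ge1$,
\[
\Pr[|Y\cap P|\ge j]\le\binom{|Y|}{j}\Big(\frac{|P|}{|U|}\Big)^j\le\Big(\frac{e|Y||P|}{j|U|}\Big)^j.
\]
Let $R\subseteq H$ and $S\subseteq L$ be uniformly random of sizes $s$ and $q$. Since $e/6<1/2$ and $q\ge s$,
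\begin{align}
\Pr[|Y\cap R|>\delta s]&\le2^{-\delta s}\quad\text{for }Y\subseteq H,\ |Y|<2s,\label{eq:hideR}\\
\Pr[|Y\cap S|>\delta q]&\le2^{-\delta s}\quad\text{for }Y\subseteq L,\ |Y|<4q.\label{eq:hideS}
\end{align}

\subsection{Proof of Theorem \ref{thm:lb}(a)}
We let $R$ cover the light elements that the algorithm keeps, as in the alignment example of \cite{dutting}. Put $D_0(Y)=(1-|Y|/(2t))^+$. Run the algorithm on $f_0=1-h_0D_0$, which is a valid instance by Lemma \ref{lem:gadget} with $D_1=0$, and let $A$ be its output. By \eqref{eq:hideR} and a union bound, there is an $R$ for which every query satisfies the hypothesis of Lemma \ref{lem:gadget}(i).

Take $T$ from part (iii) and set $D_1(Y)=D_0(Y\cup T)$. This pair is admissible, because $D_0-D_1$ is the marginal value of $T$ under the monotone submodular function $1-D_0$. The resulting $f$ agrees with $f_0$ on all queries, so the algorithm outputs $A$ on $f$ as well. Since $D_1(T)=1/2$, we get $g(A)\le1/2+\delta$.

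Part (ii) with any $S\subseteq L-T$ gives $\OPT\ge1-s/t\ge1-\delta$. Finally, $(1/2+\delta)/(1-\delta)\le1/2+2\delta$. \qed

\subsection{Proof of Theorem \ref{thm:lb}(b)}
We use the parabola and tangent line that underlie the lower bounds in \cite{hkmy,fzt}. Let
\[
b=1-\frac1{\sqrt2},\qquad d(z)=b\,(1+\sqrt2-z)^+,\qquad p(z)=\frac b2\big((\sqrt2-z)^+\big)^2.
\]
Both functions are convex and non-increasing, and $d(0)+p(0)=b(2+\sqrt2)=1$. All derivatives below are right derivatives. For $z\ge0$,
\begin{equation}\label{eq:dp}
-d'(z)-p'(z)=b\,\mathbf 1[z<1+\sqrt2]+b(\sqrt2-z)^+\ge d(z).
\end{equation}
Fix $S\subseteq L$ of size $q$. For $Y\subseteq L$ put $v=|Y-S|/q$, $w=|Y\cap S|/q\in[0,1]$ and $z=v+\min\{w,\delta\}$. Define
\[
D_0(Y)=\big(1-(w-\delta)^+\big)d(z)+p(z),\qquad D_1(Y)=(1-w)\,d(v+\delta).
\]

\emph{The pair is admissible.} We have $D_0(\emptyset)=1$, and $z\le v+\delta$ gives $0\le D_1\le D_0$. As functions of real $v$ and $w$, both are continuous and piecewise smooth, with
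\begin{align*}
-\partial_vD_0&=-\big(1-(w-\delta)^+\big)d'(z)-p'(z), & -\partial_vD_1&=-(1-w)\,d'(v+\delta),\\
-\partial_wD_0&=\begin{cases}-d'(z)-p'(z),&w<\delta,\\ d(v+\delta),&w\ge\delta,\end{cases} & -\partial_wD_1&=d(v+\delta).
\end{align*}
All four expressions are non-negative and non-increasing in both $v$ and $w$. For $-\partial_wD_0$ across $w=\delta$, this uses \eqref{eq:dp}. The decrease caused by adding an element is an integral of one of these expressions, so $D_0$ and $D_1$ are non-increasing and supermodular. In each row the left expression is at least the right one, by $z\le v+\delta$ and \eqref{eq:dp}. Hence $D_0-D_1$ is non-increasing.

\emph{The sets $R$ and $S$ stay hidden.} Let $\bar D(Y)=d(|Y|/q)+p(|Y|/q)$. If $w\le\delta$, then $D_0(Y)=\bar D(Y)$. The same holds if $|Y|\ge4q$, since then $v\ge3$ and both sides vanish. The function $f_0=1-h_0\bar D$ is a valid instance, by Lemma \ref{lem:gadget} for the pair $(\bar D,0)$, and it depends on neither $R$ nor $S$.

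Fix the random choices of the algorithm, run it on $f_0$, and let $A$ be its output. Now choose $R$ and $S$ uniformly and independently. By Lemma \ref{lem:gadget}(i), \eqref{eq:hideR} and \eqref{eq:hideS}, the functions $f$ and $f_0$ agree on all queries of this run, except with probability $2Q\cdot2^{-\delta s}$. When they agree, the output on $f$ is also $A$. The set $T$ of Lemma \ref{lem:gadget}(iii) is independent of $S$ and has size $t<4q$. So $|T\cap S|\le\delta q$, except with probability $2^{-\delta s}$.

\emph{The gap.} Outside these events, $t/q\le1+\delta$ gives
\[
D_1(T)\ge(1-\delta)\,d(1+2\delta)=(1-\delta)\big(\sqrt2-1-(2-\sqrt2)\delta\big)\ge\sqrt2-1-\delta.
\]
Hence $g(A)\le2-\sqrt2+2\delta$. Lemma \ref{lem:gadget}(ii) gives $\OPT\ge1-s/q\ge1-\delta$, and $(2-\sqrt2+2\delta)/(1-\delta)\le2-\sqrt2+3\delta$. The bound on the failure probability holds for each setting of the algorithm's random choices. By averaging, it holds over those choices for some fixed pair $(R,S)$. \qed

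\subsection{Proof of Theorem \ref{thm:lb2}}
We may assume $(1+\delta)^2t/k<1$. Let $P$ contain each element of $N$ independently with probability $\pi=(1+\delta)t/k$. With $r=(1+\delta)\pi t$, define the monotone submodular functions
\[
f(X)=\min\big\{t,\ |X-P|+\min\{|X\cap P|,r\}\big\},\qquad f_0(X)=\min\{t,|X|\}.
\]
Fix the random choices of the algorithm and run it on $f_0$. Since $g$ is monotone, we may assume that its output $A$ has size $k$. For each query $X$, fix $X'\subseteq X$ of size $\min\{t,|X|\}$. By the Chernoff bounds, each of the following at most $Q+2$ events fails with probability at most $e^{-\delta^2t^2/(3k)}$.
\begin{itemize}
\item For a given query, $|X'\cap P|\le r$. The mean is at most $\pi t$. This event implies $f(X)=f_0(X)$.
\item $|A\cap P|\ge t$. The mean is $(1+\delta)t$.
\item $|N-P|\ge k$. The mean is at least $n\delta/(1+\delta)\ge24k$.
\end{itemize}
If all of them hold, the algorithm outputs $A$ on $f$. The adversary can leave $t$ elements of $P$, so $g(A)\le r$. Any $k$ elements outside $P$ show that $\OPT=t$. The ratio is therefore at most $r/t=(1+\delta)^2t/k$, and averaging yields a fixed $P$ as before. \qed

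\end{document}
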